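\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=160mm,textheight=230mm,hcentering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{introdefinition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathfrak h}
\newcommand{\Fb}{\mathcal F_+}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ec}{\mathcal E_\Upsilon}
\newcommand{\Msa}{M_n^{\mathrm{sa}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{.5\linespacing}{-.5em}{\normalfont\bfseries}}
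\makeatother

\begin{document}

\title[Dynamical Characterization of Spin--Boson Hamiltonians]{A Short Proof of the Dynamical Characterization of Spin--Boson Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metraud has characterized the generalized spin--boson Hamiltonians with regular form factors, up to the spin Hamiltonian, by the way they evolve the fields. We give a short proof of this theorem. Existence is obtained by differentiating a Weyl operator in the interaction picture. For uniqueness, we show that the dynamics commutes, up to $O(t)$, with the finite-rank projection onto each coherent subspace. These subspaces therefore lie in the domain of every implementation, and the difference of two implementations leaves each of them invariant. As coherent vectors are never orthogonal, this difference is a constant matrix. The uniqueness argument needs no infrared condition, and we extend the characterization to all form factors in the one-particle space.
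\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A generalized spin--boson Hamiltonian \cite{AH97} couples $n$ levels to a Bose field through an interaction of degree one in the field:
\begin{equation}\label{eq:gSB}
H=E+\dd\Gamma(\Upsilon)+\sum_{l=1}^m\tau_l\,\phi(w_l)\qquad\text{on }\Kc\doteq\mathbb C^n\otimes\Fb .
\end{equation}
Here $\Fb$ is the symmetric Fock space over a separable complex Hilbert space $\h$, the operator $\Upsilon$ is self-adjoint on $\h$, and $w_1,\dots,w_m\in\h$. The matrices $E,\tau_1,\dots,\tau_m$ lie in the space $\Msa$ of Hermitian $n\times n$ matrices. Identity factors in tensor products are omitted. Scalar products are linear on the right, $[a(f),a^*(g)]=\langle f,g\rangle$, and the field $\phi(f)$ is the closure of $a(f)+a^*(f)$. We write
\[
H_0\doteq\dd\Gamma(\Upsilon),\qquad u_t\doteq e^{it\Upsilon},\qquad W(f)\doteq e^{i\phi(f)},\qquad \alpha_t(A)\doteq e^{itH}Ae^{-itH}.
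\]

Quadratic Hamiltonians can be recognized from their action on the fields alone \cite{BLS94,BD07}. Metraud \cite{Met26} has found a counterpart of this fact for \eqref{eq:gSB}. Under $\alpha_t$, the field $\phi(f)$ becomes $\phi(u_tf)$ plus a bounded operator, whose derivative at $t=0$ is the matrix
\begin{equation}\label{eq:Theta}
\Theta(f)\doteq\sum_{l=1}^m2\im\langle f,w_l\rangle\,\tau_l .
\end{equation}
The central theorem of \cite{Met26} states that, for $w_l\in D(\Upsilon^{-1/2})$, this behaviour characterizes the operators \eqref{eq:gSB}, with $E$ as the only free parameter. The difficulty is that nothing is assumed about the domain of $H$, so that it is not clear on which vectors two candidates can be compared.

Our aim is to simplify the proof. We work with the projection $P_g$ onto the $n$-dimensional space of joint eigenvectors of the $a(f)$ with eigenvalues $\langle f,g\rangle$, where $g\in D(\Upsilon)$. A single identity, \eqref{eq:key} below, gives both the estimate $\|[e^{itH},P_g]\|=O(t)$, which settles the domain question, and the action of $H$ on the range of $P_g$, modulo this range.

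\paragraph{Plan.}
The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:fock} lists the textbook facts on which we rely. The two halves of Metraud's theorem are proved in Sections~\ref{sec:existence} and~\ref{sec:uniqueness}. No result of \cite{Met26} is assumed. Section~\ref{sec:IR}, which is not needed for that theorem, removes the infrared condition.

\paragraph{Relation to previous work.}
The only earlier proof known to us is that of \cite[Theorem~3.15]{Met26}. We keep from it the derivation of the quantum Langevin equation from a cocycle identity, the summation over annihilation operators, which is carried out there for the vacuum, and the use of the closedness of $a(f)$ and of a core of coherent vectors. The remaining parts are replaced.
\begin{itemize}
\item In \cite[Proposition~3.13(ii)]{Met26}, the vacuum is placed in $D(H)$ by an approximate group law, a matrix logarithm and a dyadic summation. Here it suffices to note that $P_g$ preserves $D(H)$ and has finite rank.
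\item In \cite[Propositions~3.13(iii) and~3.14]{Met26}, $H$ is computed on the vacuum sector by sector, and is then transported to coherent vectors by Duhamel's formula. Here all $g$ are treated at once, and symmetry identifies the matrix $E$.
\item Existence is proved in \cite{Met26} through a commutator identity for a dense set of test functions, Nelson's analytic vector theorem and a limiting argument based on Dyson series. Here one derivative handles every $f\in\h$, and Stone's theorem gives the domains.
\end{itemize}
The tools themselves are classical. Differentiating $\alpha_t(W(u_{-t}f))$ is the first step in the construction of asymptotic Weyl operators \cite{DG99}. Summing over annihilation operators is the usual way to bound boson numbers from a pull-through formula, as in \cite{HS01}. It is also well known that a bounded operator with a Lipschitz orbit preserves the domain of the generator, see \cite{Chr16}; we include the short argument.

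\section{Main Results}\label{sec:main}

The following is \cite[Definition~2]{Met26} at the scale $L=0$, the only scale considered in this paper.

\begin{introdefinition}[Spin-dressed implementations]\label{def}
Let $\Theta$ be given by \eqref{eq:Theta}. A self-adjoint operator $H$ on $\Kc$ \emph{$\Theta$-implements the free flow} if there are bounded real-linear maps $\Delta_t$, $t\in\mathbb R$, from $\h$ to the bounded self-adjoint operators on $\Kc$, with the following properties.
\begin{enumerate}
\item[(D1)] $\alpha_t(\phi(f))=\phi(u_tf)+\Delta_t(f)$ for all $t\in\mathbb R$ and $f\in\h$, with equality of domains.
\item[(D2)] For some $C<\infty$ and all $f\in\h$, one has $\|\Delta_t(f)\|\le C|t|\,\|f\|$ for $|t|\le1$, and $t^{-1}\Delta_t(f)\to\Theta(f)$ strongly as $t\to0$.
\end{enumerate}
\end{introdefinition}

With the exponential vectors $\epsilon(g)\doteq\bigoplus_{p\ge0}(p!)^{-1/2}g^{\otimes p}$, let
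\[
\Ec\doteq\operatorname{span}\{x\otimes\epsilon(g):\ x\in\mathbb C^n,\ g\in D(\Upsilon)\}.
\]
Our main purpose is to prove the next statement, which is Theorem~3 of \cite{Met26}, including the assertion on cores of its technical version, Theorem~3.15.

\begin{introtheorem}[Metraud's characterization]\label{thm:main}
Assume that $\Upsilon\ge0$, $\Ker\Upsilon=\{0\}$ and $w_1,\dots,w_m\in D(\Upsilon^{-1/2})$, and set $H_{\Upsilon,\Theta}\doteq H_0+\sum_{l=1}^m\tau_l\phi(w_l)$ on $D(H_0)$.
\begin{enumerate}
\item[(i)] If $E\in\Msa$, then $H_{\Upsilon,\Theta}+E$ is self-adjoint and bounded from below, has $\Ec$ as a core, and $\Theta$-implements the free flow.
\item[(ii)] If a self-adjoint operator $H$ $\Theta$-implements the free flow, then $H=H_{\Upsilon,\Theta}+E$ for exactly one $E\in\Msa$.
\end{enumerate}
\end{introtheorem}

\begin{proof}
See Section~\ref{sec:existence} for (i) and Subsection~\ref{subsec:comparison} for (ii).
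\end{proof}

For form factors outside $D(\Upsilon^{-1/2})$, uniqueness is obtained in \cite[Corollary~3.16]{Met26} when the $\tau_l$ commute or the $w_l$ lie in $D(\Upsilon^{1/2})$. The general case, and existence for non-commuting couplings, are left open there. Both follow from our proof, combined with a self-adjointness criterion of Falconi \cite{Fal15}.

\begin{introtheorem}[Arbitrary form factors in $\h$]\label{thm:IR}
Assume only that $\Upsilon\ge0$ and $w_1,\dots,w_m\in\h$. For $E\in\Msa$, the operator $\widehat H_E$ defined on $\Ec$ by \eqref{eq:gSB} is essentially self-adjoint. The map $E\mapsto\overline{\widehat H_E}$ is a bijection from $\Msa$ onto the set of self-adjoint operators that $\Theta$-implement the free flow.
\end{introtheorem}

\begin{proof}
See Section~\ref{sec:IR}.
\end{proof}

\section{Fields and Coherent Vectors}\label{sec:fock}

The facts below are standard, see \cite[Sect.~5.2.1]{BR97}, \cite[Chap.~2]{Gui72}, \cite{Der03} and \cite[Sect.~VIII.4]{RS1}. Integrals of operators are taken in the strong sense.

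\paragraph{Stone's theorem.}
Let $A$ be self-adjoint. A vector $\psi$ lies in $D(A)$ if and only if $(it)^{-1}(e^{itA}-\one)\psi$ converges as $t\to0$, and the limit is then $A\psi$. By Fatou's lemma for the spectral measure, it is enough that this quotient stays bounded.

\paragraph{Weyl operators.}
The map $f\mapsto W(f)$ is strongly continuous, and $e^{itH_0}W(f)e^{-itH_0}=W(u_tf)$. The operator $a(f)$ is closed and extends $\frac12(\phi(f)+i\phi(if))$. With equality of domains,
\begin{equation}\label{eq:shift}
W(f)^*\phi(w)W(f)=\phi(w)+2\im\langle f,w\rangle,\qquad W(f)^*a(w)W(f)=a(w)+i\langle w,f\rangle .
\end{equation}
If $\Upsilon\ge0$, $\Ker\Upsilon=\{0\}$ and $w\in D(\Upsilon^{-1/2})$, then $D(H_0)\subseteq D(\phi(w))$ and
\begin{equation}\label{eq:relbound}
\|\phi(w)\psi\|\le2\|\Upsilon^{-1/2}w\|\,\|H_0^{1/2}\psi\|+\|w\|\,\|\psi\|,\qquad\psi\in D(H_0).
\end{equation}

\paragraph{Exponential vectors.}
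They lie in the domain of every field, and
\[
a(f)\epsilon(g)=\langle f,g\rangle\epsilon(g),\qquad\langle\epsilon(g'),\epsilon(g)\rangle=e^{\langle g',g\rangle},\qquad W(-ig)\epsilon(0)=e^{-\|g\|^2/2}\epsilon(g).
\]
The space $\Ec$ is dense, contained in $D(H_0)$ and invariant under $e^{itH_0}$. It is therefore a core for $H_0$ \cite[Theorem~VIII.11]{RS1}.

\paragraph{Coherent subspaces.}
For $g\in\h$, let $P_g$ be the orthogonal projection onto $\Kc_g\doteq\mathbb C^n\otimes\epsilon(g)$, and let $a_g(f)\doteq a(f)-\langle f,g\rangle$. If $(e_k)$ is an orthonormal basis of $\h$ and $\psi$ lies in the domain of every $a(e_k)$, then
\begin{equation}\label{eq:gap}
\|(\one-P_g)\psi\|^2\le\sum_k\|a_g(e_k)\psi\|^2 .
\end{equation}
Indeed, for $g=0$ the right-hand side equals $\sum_pp\|\psi^{(p)}\|^2$, where $\psi^{(p)}$ is the $p$-particle component of $\psi$. Conjugation by $W(-ig)$ turns $P_0$ into $P_g$ and, by \eqref{eq:shift}, $a(f)$ into $a_g(f)$, which gives the general case.

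\section{Spin--Boson Hamiltonians Implement the Free Flow}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $B\doteq E+\sum_l\tau_l\phi(w_l)$, a symmetric operator on $\bigcap_lD(\phi(w_l))$. By \eqref{eq:relbound}, $B$ is $H_0$-bounded with relative bound $0$. By the Kato--Rellich theorem \cite[Theorem~X.12]{RS2}, $H\doteq H_0+B$ is self-adjoint on $D(H_0)$, is bounded from below, and inherits the core $\Ec$ from $H_0$.

\emph{Step 1: the evolution of a Weyl operator.}
By \eqref{eq:shift}, every $W(f)$ preserves $D(B)$, and $[B,W(f)]=\Theta(f)W(f)$ on $D(B)$. For $\eta,\zeta\in D(H_0)$, put $\eta_s\doteq e^{-isH}\eta$ and $\zeta_s\doteq e^{-isH}\zeta$. These vectors stay in $D(H_0)$, so that $\partial_s(e^{isH_0}\zeta_s)=-ie^{isH_0}B\zeta_s$, and likewise for $\eta$. Hence, for any $f\in\h$,
\begin{align*}
\partial_s\big\langle\eta,\alpha_s(W(u_{-s}f))\zeta\big\rangle
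&=\partial_s\big\langle e^{isH_0}\eta_s,W(f)e^{isH_0}\zeta_s\big\rangle\\
&=i\big\langle B\eta_s,W(u_{-s}f)\zeta_s\big\rangle-i\big\langle\eta_s,W(u_{-s}f)B\zeta_s\big\rangle\\
&=i\big\langle\eta,\alpha_s\big(\Theta(u_{-s}f)W(u_{-s}f)\big)\zeta\big\rangle .
\end{align*}
We integrate from $0$ to $t$ and replace $f$ by $ru_tf$, with $r\in\mathbb R\setminus\{0\}$. Since $D(H_0)$ is dense, we obtain the following identity between bounded operators:
\begin{equation}\label{eq:weyl}
\frac{\alpha_t(W(rf))-\one}{ir}-\frac{W(ru_tf)-\one}{ir}=\int_0^t\alpha_s\big(\Theta(u_{t-s}f)\,W(ru_{t-s}f)\big)\,\dd s .
\end{equation}

\emph{Step 2: from \eqref{eq:weyl} to (D1) and (D2).}
As $r\to0$, dominated convergence shows that the right-hand side tends strongly to
\begin{equation}\label{eq:langevin}
\Delta_t(f)=\int_0^t\alpha_s\big(\Theta(u_{t-s}f)\big)\,\dd s .
\end{equation}
On a given vector, one quotient on the left of \eqref{eq:weyl} therefore converges if and only if the other does. By Stone's theorem, $\alpha_t(\phi(f))$ and $\phi(u_tf)$ have the same domain and differ by $\Delta_t(f)$, which is (D1). The operator \eqref{eq:langevin} is self-adjoint, real-linear in $f$, and of norm at most $2|t|\,\|f\|\sum_l\|\tau_l\|\|w_l\|$. Its integrand is strongly continuous in $(s,t)$ and equals $\Theta(f)$ at $(0,0)$. This gives (D2).
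\end{proof}

\section{Implementations on Coherent Subspaces}\label{sec:uniqueness}

Until the final proof of this section, $\Upsilon$ is any self-adjoint operator, $w_1,\dots,w_m$ are any vectors of $\h$, and $H$ is any self-adjoint operator that $\Theta$-implements the free flow.

\subsection{The Quantum Langevin Equation}

The next lemma and its proof are taken, in condensed form, from \cite[Theorem~3.4]{Met26}.

\begin{lemma}[Langevin equation]\label{lem:langevin}
The maps $\Delta_t$ of $H$ are given by \eqref{eq:langevin}.
\end{lemma}

\begin{proof}
Apply (D1) to both sides of $\alpha_{s+h}(\phi(f))=\alpha_s(\alpha_h(\phi(f)))$ and cancel $\phi(u_{s+h}f)$ on its dense domain. This gives $\Delta_{s+h}(f)=\Delta_s(u_hf)+\alpha_s(\Delta_h(f))$ for all $s,h\in\mathbb R$. Thus $Z(s)\doteq\Delta_s(u_{t-s}f)$ satisfies
\[
h^{-1}\big(Z(s+h)-Z(s)\big)=\alpha_s\big(h^{-1}\Delta_h(u_{t-s-h}f)\big).
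\]
By the bound in (D2), replacing $u_{t-s-h}f$ by $u_{t-s}f$ costs at most $C\|u_{-h}f-f\|$ in norm when $|h|\le1$. By the limit in (D2), $Z$ then has the strong derivative $\alpha_s(\Theta(u_{t-s}f))$, which is strongly continuous in $s$. It remains to integrate, using $Z(0)=0$ and $Z(t)=\Delta_t(f)$.
\end{proof}

\subsection{Domain and Action}

\begin{proposition}[Coherent subspaces lie in the domain]\label{prop:coherent}
Let $g\in D(\Upsilon)$, and set $w_0\doteq\Upsilon g$ and $\tau_0\doteq\one$. Then $\Kc_g\subseteq D(H)$. Moreover, for $\xi\in\Kc_g$ and $f\in\h$, one has $H\xi\in D(a(f))$ and
\begin{equation}\label{eq:action}
a_g(f)H\xi=\sum_{l=0}^m\langle f,w_l\rangle\,\tau_l\xi .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: annihilation operators on $e^{-itH}\xi$.}
Since $\xi$ lies in the domain of every field, (D1) shows that $e^{-itH}\xi$ does too, and that
\[
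\phi(f)e^{-itH}\xi=e^{-itH}\big(\phi(u_tf)+\Delta_t(f)\big)\xi .
\]
We combine this identity for $f$ and for $if$. By Lemma~\ref{lem:langevin} and the relation $\frac12(\Theta(f)+i\Theta(if))=-i\sum_{l=1}^m\langle f,w_l\rangle\tau_l$, the result is
\[
a(f)e^{-itH}\xi=\langle u_tf,g\rangle\,e^{-itH}\xi-i\sum_{l=1}^m\int_0^t\langle u_{t-s}f,w_l\rangle\,e^{-i(t-s)H}\tau_l\,e^{-isH}\xi\,\dd s .
\]
Now $\langle u_tf,g\rangle-\langle f,g\rangle=-i\int_0^t\langle u_{t-s}f,w_0\rangle\,\dd s$. The free evolution of $g$ thus enters as the term $l=0$ of the same sum:
\begin{equation}\label{eq:key}
a_g(f)\,e^{-itH}\xi=-i\sum_{l=0}^m\int_0^t\langle f,u_{s-t}w_l\rangle\,e^{-i(t-s)H}\tau_l\,e^{-isH}\xi\,\dd s .
\end{equation}

\emph{Step 2: the domain.}
Take $f=e_k$ in \eqref{eq:key}. By Parseval's identity, the $l$-th integrand, viewed as a $\Kc$-valued sequence in $k$, has $\ell^2$-norm at most $\|w_l\|\|\tau_l\|\|\xi\|$. Minkowski's inequality and \eqref{eq:gap} give
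\[
\|(\one-P_g)e^{-itH}P_g\|\le c|t|,\qquad t\in\mathbb R,\qquad c\doteq\sum_{l=0}^m\|w_l\|\|\tau_l\| .
\]
Taking adjoints and changing the sign of $t$ bounds the other off-diagonal block, so that $\|[e^{itH},P_g]\|\le2c|t|$. For $\eta\in D(H)$, it follows that
\[
\|(e^{itH}-\one)P_g\eta\|\le\|P_g(e^{itH}-\one)\eta\|+2c|t|\,\|\eta\|=O(t),
\]
and hence $P_g\eta\in D(H)$. Since $D(H)$ is dense, $P_gD(H)$ is a dense subspace of the finite-dimensional space $\Kc_g$. So $\Kc_g=P_gD(H)\subseteq D(H)$.

\emph{Step 3: the action.}
As $a_g(f)\xi=0$, we may replace $e^{-itH}\xi$ by $e^{-itH}\xi-\xi$ on the left of \eqref{eq:key}. Divide by $-it$ and let $t\to0$. The argument of $a_g(f)$ tends to $H\xi$ by Step~2, while the right-hand side tends to that of \eqref{eq:action}. Since $a_g(f)$ is closed, the proof is complete.
\end{proof}

\subsection{Comparison of Two Implementations}\label{subsec:comparison}

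\begin{proposition}[Implementations differ by a matrix]\label{prop:compare}
Let $H$ and $H'$ both $\Theta$-implement the free flow. Then $\Ec\subseteq D(H)\cap D(H')$, and $H=H'+E$ on $\Ec$ for some $E\in\Msa$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:coherent}, $T\doteq H-H'$ is defined and symmetric on $\Ec$. The right-hand side of \eqref{eq:action} is the same for $H$ and $H'$. Hence $a_g(f)T\xi=0$ for $g\in D(\Upsilon)$, $\xi\in\Kc_g$ and all $f\in\h$, and \eqref{eq:gap} gives $T\xi\in\Kc_g$. There are thus matrices $E_g$ with $T(x\otimes\epsilon(g))=(E_gx)\otimes\epsilon(g)$. Since $\langle\epsilon(0),\epsilon(g)\rangle=1$, the symmetry of $T$, tested on $y\otimes\epsilon(0)$ and $x\otimes\epsilon(g)$, reads
\[
\langle E_0y,x\rangle=\langle y,E_gx\rangle,\qquad x,y\in\mathbb C^n .
\]
Therefore $E_g=E_0^*$ for every $g\in D(\Upsilon)$, including $g=0$, and we take $E\doteq E_0$.
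\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By (i), Proposition~\ref{prop:compare} applies with $H'=H_{\Upsilon,\Theta}$. So $H$ agrees, for some $E\in\Msa$, with $H_{\Upsilon,\Theta}+E$ on a core of the latter. Being closed, $H$ extends $H_{\Upsilon,\Theta}+E$, and the two are equal because both are self-adjoint. The matrix $E$ is unique, since it equals $H-H_{\Upsilon,\Theta}$ on a dense subspace.
\end{proof}

\begin{remark}[Dependence on the coupling map]
Two families $(\tau_l,w_l)$ as in Theorem~\ref{thm:main} with the same $\Theta$ define the same operator $H_{\Upsilon,\Theta}$. Indeed, by (ii) the two operators differ by a matrix, and this matrix vanishes because $P_0H_{\Upsilon,\Theta}P_0=0$ for both.
\end{remark}

\section{Infrared-Singular Form Factors}\label{sec:IR}

Let $\Upsilon\ge0$ and $N\doteq\dd\Gamma(\one)$. We use the following special case of \cite[Theorem~3.1]{Fal15}. \emph{Let $B$ be symmetric on $D(N^{1/2})$ and map the $p$-particle sector of $\Kc$ into the sum of the sectors $p-1$, $p$ and $p+1$, with norm $O(\sqrt{p+1})$. Then $H_0+B$ is essentially self-adjoint on the finite-particle vectors of $D(H_0)$.}

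\begin{proof}[Proof of Theorem~\ref{thm:IR}]
\emph{Step 1: essential self-adjointness.}
The criterion applies to $B\doteq E+\sum_l\tau_l\phi(w_l)$, because $\|\phi(w)\psi\|\le2\|w\|\|(N+\one)^{1/2}\psi\|$ for $w\in\h$ and $\psi\in D(N^{1/2})$. The same bound shows that $H_0+B$ is bounded relative to $\dd\Gamma(\Upsilon+\one)=H_0+N$, for which $\Ec=\mathcal E_{\Upsilon+\one}$ is a core. Hence the closure $H$ of $\widehat H_E$ extends $H_0+B$ on $D(H_0)\cap D(N)$. This space contains the finite-particle vectors of $D(H_0)$, so $H$ is self-adjoint.

\emph{Step 2: existence.}
For $k\in\mathbb N$, the operator $\Upsilon_k\doteq\Upsilon+k^{-1}$ satisfies $D(\Upsilon_k^{-1/2})=\h$. By Section~\ref{sec:existence}, $H_k\doteq H_{\Upsilon_k,\Theta}+E$ obeys \eqref{eq:weyl}, with $e^{it/k}u_t$ in place of $u_t$. On the common core $\Ec$, we have $H_k=H+k^{-1}N$. Therefore $e^{itH_k}\to e^{itH}$ strongly \cite[Theorems~VIII.25(a) and~VIII.21]{RS1}, and \eqref{eq:weyl} holds for $H$ by dominated convergence. Step~2 of Section~\ref{sec:existence} used only \eqref{eq:weyl}, so $H$ $\Theta$-implements the free flow.

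\emph{Step 3: uniqueness.}
Apply Proposition~\ref{prop:compare}, with the closure of $\widehat H_0$ as $H'$. Every implementation then extends some $\widehat H_E$, and equals its closure by Step~1. Distinct matrices $E$ give distinct operators on $\Ec$.
\end{proof}

\begin{remark}[Rougher scales]
Step~2 of the proof of Proposition~\ref{prop:coherent} needs $\|w_l\|<\infty$. Our argument therefore does not apply to ultraviolet-singular form factors, and does not settle the uniqueness question raised in \cite{Met26} at the scale $L=\Upsilon$.
\end{remark}

\begin{thebibliography}{BLS94}

\bibitem[AH97]{AH97} A.~Arai and M.~Hirokawa, \emph{On the existence and uniqueness of ground states of a generalized spin-boson model}, J. Funct. Anal. \textbf{151} (1997), 455--503.

\bibitem[BLS94]{BLS94} V.~Bach, E.~H.~Lieb and J.~P.~Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994), 3--89.

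\bibitem[BR97]{BR97} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[BD07]{BD07} L.~Bruneau and J.~Derezi\'nski, \emph{Bogoliubov Hamiltonians and one-parameter groups of Bogoliubov transformations}, J. Math. Phys. \textbf{48} (2007), 022101.

\bibitem[Chr16]{Chr16} E.~Christensen, \emph{On weakly $D$-differentiable operators}, Expo. Math. \textbf{34} (2016), 27--42; arXiv:1303.7426.

\bibitem[Der03]{Der03} J.~Derezi\'nski, \emph{Van Hove Hamiltonians -- exactly solvable models of the infrared and ultraviolet problem}, Ann. Henri Poincar\'e \textbf{4} (2003), 713--738.

\bibitem[DG99]{DG99} J.~Derezi\'nski and C.~G\'erard, \emph{Asymptotic completeness in quantum field theory. Massive Pauli--Fierz Hamiltonians}, Rev. Math. Phys. \textbf{11} (1999), 383--450.

\bibitem[Fal15]{Fal15} M.~Falconi, \emph{Self-adjointness criterion for operators in Fock spaces}, Math. Phys. Anal. Geom. \textbf{18} (2015), Art.~2; arXiv:1405.6570.

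\bibitem[Gui72]{Gui72} A.~Guichardet, \emph{Symmetric Hilbert Spaces and Related Topics}, Lecture Notes in Math. 261, Springer, 1972.

\bibitem[HS01]{HS01} F.~Hiroshima and H.~Spohn, \emph{Ground state degeneracy of the Pauli--Fierz Hamiltonian with spin}, Adv. Theor. Math. Phys. \textbf{5} (2001), 1091--1104; arXiv:math-ph/0205018.

\bibitem[Met26]{Met26} N.~Metraud, \emph{Spin--boson Hamiltonians as generators of spin-dressed Bogoliubov dynamics}, arXiv preprint, November 2026.

\bibitem[RS1]{RS1} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, 1980.

\bibitem[RS2]{RS2} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\end{thebibliography}

\end{document}
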